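\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{How much must the stickiness of an invariant circle oscillate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mushroom billiard without marginally unstable periodic orbits, the probability $P(t)$ of staying in the cap does not follow a pure power law. Dettmann proved that $t^2P(t)$ oscillates by a factor of at least $32/27$ when the boundary rotation number $\rho$ has bounded partial quotients. We show that this does not depend on integrability. For an area preserving map with a smooth invariant circle tangent to a hole, we give a criterion for inverse square decay and an explicit asymptotic formula for $P$. Up to a constant factor, the formula involves only $\rho$ and a number $\kappa$ comparing the twist with the shape of the hole. The oscillation factor is $32/27$ exactly when $\rho$ is noble and $\kappa=0$. Every mushroom without marginal orbits exceeds this value, which is nevertheless their infimum. For $\kappa\leq1/19$ we find the optimal constant as a function of $\kappa$, and as $\kappa\to0$ the next value is $64(2-\sqrt2)/27$. Finally, the oscillation is asymptotically log-periodic only if $\rho$ is a quadratic irrational.
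\end{abstract}

\maketitle

\section{Introduction}
A chaotic orbit of a Hamiltonian system that comes close to a regular region tends to stay there for a long time. This stickiness is usually summarised by a power law, and one may ask whether a pure power law can really hold. The question is accessible in the mushroom billiards of Bunimovich~\cite{Bun01}, where a smooth curve separates the regular and chaotic regions.

Take a semicircular cap of radius $1$ and a central stem of half width $r\in(0,1)$. While in the cap, an orbit keeps a fixed distance $l$ of closest approach to the centre, and the chaotic region is $l<r$. Write
\[ \lambda=\frac2\pi\arccos l,\qquad \rho=\frac2\pi\arccos r . \]
A periodic orbit with $l\leq r$ that never leaves the cap is called a marginally unstable periodic orbit (MUPO). Start a unit speed particle with the uniform distribution on the chaotic part of the cap, and let $P(t)$ be the probability that it has not entered the stem by time $t$. A MUPO contributes a term of order $1/t$ to $P(t)$~\cite{DG11}. For MUPO-free mushrooms in which $\rho$ has bounded partial quotients, Dettmann~\cite{Det} proved that $P(t)$ is of order $t^{-2}$ and that
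\begin{equation}\label{e:Omega}
\Omega:=\frac{\limsup t^2P(t)}{\liminf t^2P(t)}\geq\frac{32}{27}.
\end{equation}
He also showed that $t^2P(t)$ is asymptotically log-periodic when $\rho$ is a quadratic irrational, and he asked what happens in annular billiards and in more general area preserving maps.

Here we treat such maps directly. Let $f$ be a $C^2$ map, defined near the circle $I=0$ in $(\mathbb R/\mathbb Z)\times\mathbb R$, which preserves $d\theta\wedge dI$ and rotates this circle by an irrational $\rho$. Then
\begin{equation}\label{e:f}
f(\theta,I)=\big(\theta+\rho+\tau(\theta)I+\mathcal O(I^2),\ I+\mathcal O(I^2)\big)
\end{equation}
with $\tau$ continuous. We assume neither integrability nor a twist condition. Let $H$ be a measurable hole tangent to the circle from above: for small $I>0$, its slice at height $I$ is an interval with endpoints $\pm\frac c2\sqrt I\,(1+o(1))$, where $c>0$. Put
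\[ \bar\tau=\int_0^1\tau(\theta)\,d\theta,\qquad \kappa=\bar\tau/c^2 . \]
Replacing $\theta$ by $-\theta$ if necessary, we take $\kappa\geq0$. For a small fixed $\delta$, let $P(n)$ be the area of the set of points with $0<I<\delta$ whose iterates $0,\ldots,n-1$ are defined and avoid $H$. We set $P(t)=P(\lfloor t\rfloor)$ and define $\Omega$ as in Eq.~(\ref{e:Omega}).

The arithmetic enters in two ways. The first is the one-sided approximation constant
\[ \ell(\rho)=\liminf_{B\to\infty,\ A/B>\rho}B(A-B\rho). \]
The second is a piecewise linear function $Q$. For real $N\geq1$, let $p/q<\rho<p'/q'$ be the neighbours of $\rho$ in the Farey sequence of order $\lfloor N\rfloor$, and put $x=q\rho-p$ and $y=p'-q'\rho$. Define
\begin{equation}\label{e:Q}
Q(N)=(N-q)F(x,q)+(N-q')F(y,-q')+(q+q'-N)F(x+y,q-q'),
\end{equation}
where $F(D,B)=D^3\varphi(\kappa BD)$ and, for $z\leq1/4$,
\[ \varphi(z)=\tfrac12\,\mathcal C(z)^2\big(3-\mathcal C(z)\big),\qquad \mathcal C(z)=\frac2{1+\sqrt{1-4z}} . \]
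For convenience we extend $\varphi$ continuously by $\varphi(z)=2$ for $z>1/4$.

\begin{theorem}[Area preserving maps]\label{th:map}\leavevmode
\begin{enumerate}
\item[(a)] If $\rho$ has bounded partial quotients and $\kappa<\ell(\rho)$, then for all sufficiently small $\delta$,
\[ P(n)\sim\frac{Q(n)}{3c^2}\qquad(n\to\infty), \]
and $n^2P(n)$ has positive and finite upper and lower limits.
\item[(b)] If $\rho$ has unbounded partial quotients, or if $\kappa>\ell(\rho)$, then $\limsup n^2P(n)=\infty$.
\end{enumerate}
\end{theorem}

The main idea is that the points surviving $n$ steps lie within $\mathcal O(n^{-2})$ of the circle, where they follow rigid rotations to an accuracy $o(1/n)$. In the mushroom we can also treat the borderline case $\kappa=\ell(\rho)$, and the true continuous time dynamics.

\begin{theorem}[Mushrooms]\label{th:mush}
For a MUPO-free mushroom put
\[ \kappa=\frac{\pi r}{4\sqrt{1-r^2}},\qquad Z=1-\rho+\frac2\pi r\sqrt{1-r^2}. \]
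Then $\kappa\leq\ell(\rho)$. If $\rho$ has bounded partial quotients,
\[ P(t)\sim\frac{\pi r\sqrt{1-r^2}}{6Z}\,Q\!\left(\frac t{2\sqrt{1-r^2}}\right). \]
Otherwise $\liminf t^2P(t)$ is positive and finite, and $\Omega=\infty$.
\end{theorem}

These formulas allow us to sharpen Eq.~(\ref{e:Omega}). Let $g=(1+\sqrt5)/2$. Recall that $\rho$ is noble if its partial quotients are eventually all $1$.

\begin{theorem}[The optimal constant]\label{th:sharp}
Consider a map as in Theorem~\ref{th:map}(a), or any MUPO-free mushroom.
\begin{enumerate}
\item[(a)] If $\rho$ is noble, then $\Omega=\Omega_g(\kappa)$, where
\[ \Omega_g(\kappa)=\frac{4(g^3v-1)^3}{27g(g^2v-1)^2},\qquad
v=\frac{g^4\varphi(\kappa/\sqrt5)+\varphi(-\kappa/\sqrt5)}{\varphi(\kappa/\sqrt5)+g^4\varphi(-\kappa/\sqrt5)} . \]
This function is increasing, with $\Omega_g(0)=32/27$ and $\Omega_g(\kappa)\geq(32+22\kappa)/27$.
\item[(b)] If $\rho$ is not noble, then $\Omega>1.232$.
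\item[(c)] There is an absolute constant $\kappa_0>0$ with the following property. If $\kappa\leq\kappa_0$ and $\rho$ is not noble, then either the partial quotients are eventually all $2$ and
\[ \Omega=\tfrac{64}{27}(2-\sqrt2)+\mathcal O(\kappa)=1.3885\ldots+\mathcal O(\kappa), \]
or $\Omega>1.39$.
\end{enumerate}
In particular, $\Omega=32/27$ if and only if $\rho$ is noble and $\kappa=0$. When $\kappa\leq1/19$, which includes all $r\leq1/15$, we have $\Omega\geq\Omega_g(\kappa)$, with equality exactly for noble $\rho$. The infimum of $\Omega$ over MUPO-free mushrooms is $32/27$, and it is not attained.
\end{theorem}

Some restriction on $\kappa$ is needed for noble numbers to be extremal, since at $\kappa=1/3$ another quadratic irrational oscillates less (Sec.~\ref{s:opt}). We do not determine the optimal constant for $\kappa>1/19$. Our last theorem contains the converse of Dettmann's second result.

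\begin{theorem}[Log-periodicity]\label{th:per}
In either setting of Theorem~\ref{th:sharp}, $\rho$ is a quadratic irrational if and only if there is a $\beta>1$ such that $\beta^{2m}P(\beta^mt)$ has a finite limit as the integer $m\to\infty$, for every $t>0$.
\end{theorem}

Theorem~\ref{th:map} applies to many systems besides mushrooms. A $C^\infty$ circle diffeomorphism whose rotation number has bounded partial quotients is $C^\infty$ conjugate to a rotation~\cite{Herman}. So any such invariant circle of a smooth area preserving map can be put in the form~(\ref{e:f}): extend the conjugacy to tubular coordinates $(\theta,J)$ with area density $w$, and take $I=\int_0^Jw\,dJ$. The condition $\kappa<\ell(\rho)$ holds whenever the curvature of the edge of the hole is close enough to that of the circle. An example far from integrability is the golden curve of the standard map, whose existence at parameter $0.9716$ is proved in Ref.~\cite{FHL}.

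Another example is the annular billiard, a unit disc containing a circular scatterer whose centre is displaced by $d>0$. Let $r<1$ be $d$ plus the radius of the scatterer. Describe a chord by $I=r-l$ and the angle $2\pi\theta$ of its normal. The map rotates $\theta$ by $\frac1\pi\arccos l$, and for small $I$ a chord meets the scatterer when $I\geq d(1-\cos2\pi\theta)$. Hence
\[ \rho=\frac1\pi\arccos r,\qquad \kappa=\frac{\pi d}{2\sqrt{1-r^2}} . \]
For every $\rho$ with bounded partial quotients, Theorem~\ref{th:map}(a) therefore describes the boundary stickiness of all annuli with small enough $d$. In all these examples the circle is smooth and the escape is caused by the hole. We make no claim about the critical circles that bound the chaotic sea of a generic closed system.

Section~\ref{s:prev} reviews earlier work and Section~\ref{s:theory} derives the function $Q$. The theorems are proved in Section~\ref{s:proofs}, using lemmas collected in Section~\ref{s:lemmas}.

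\section{Previous results}\label{s:prev}
Altmann and coauthors identified MUPOs as a source of stickiness in mushrooms~\cite{AMK05} and in annular billiards~\cite{AFMKR08}. Dettmann and Georgiou~\cite{DG11} found the first MUPO-free mushrooms with circular caps. The number $\kappa$ of Theorem~\ref{th:mush} already appears in their work, as the threshold for one-sided approximation of $\rho$. Bunimovich~\cite{Bun14} gave another description of the MUPO-free parameters.

The closest work is Ref.~\cite{Det}, from which we take three ideas. These are to compute the survival probability from the three gap theorem, to use concavity of the hole size so that only the continued fraction of $\rho$ matters, and to deduce oscillation from piecewise linearity. Our Lemmas~\ref{l:cut} and~\ref{l:piece} are versions of arguments given there. That paper does not evaluate the linear pieces asymptotically. The gaps vary across the surviving orbits by an amount comparable with their size, and the function $\varphi$ accounts for this variation.

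When $\kappa=0$ and $N$ is an integer, $Q(N)$ is the sum of the cubes of the gaps between $N$ successive points of a single rotation. The failure of the distribution of these gaps to converge was studied by Bleher~\cite{Bl90,Bl91}, in connection with the levels of two harmonic oscillators.

\section{Development of the theory}\label{s:theory}
\subsection{From maps and mushrooms to circle rotations}\label{s:rot}
For the map~(\ref{e:f}) we label the height by $h=c\sqrt I$. Lemma~\ref{l:shadow} shows that over the relevant times the dynamics is close to a rotation by
\begin{equation}\label{e:model}
\lambda=\rho+\kappa h^2
\end{equation}
with a hole of length $h$.

For the mushroom, reflect the cap in its base to obtain a disc with the slit $[-r,r]$. A chord whose normal has angle $\pi\theta$ meets the slit when $|\cos\pi\theta|>l/r$. Taking $\theta$ modulo $1$, we obtain a rotation by $\lambda\in(\rho,1]$ with a hole of length $h=h(\lambda)$, where
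\[ \cos\frac{\pi\lambda}2=r\cos\frac{\pi h}2 . \]
The mushroom is MUPO-free exactly when $\rho$ is irrational and
\begin{equation}\label{e:free}
h(A/B)\geq1/B\quad\text{for every reduced fraction }A/B\in(\rho,1].
\end{equation}
The function $h$ is concave, because $h'=\big(1-(1-r^2)/\sin^2\frac{\pi\lambda}2\big)^{-1/2}$ is decreasing. We also have
\[ \frac\pi2\sqrt{1-r^2}\,(\lambda-\rho)\leq r-\cos\frac{\pi\lambda}2\leq\frac{\pi^2rh^2}8, \]
and both inequalities are asymptotic equalities as $\lambda\to\rho$. Thus
\begin{equation}\label{e:hm}
\lambda-\rho\leq\kappa h^2,\qquad \lambda-\rho\sim\kappa h^2\quad(\lambda\to\rho).
\end{equation}

\subsection{Farey fractions and the three gap theorem}\label{s:gap}
We use the following form of the three gap theorem~\cite{Sos,Suranyi,Slater}. Let $p/q<p'/q'$ be consecutive Farey fractions of order $N$, and let $p/q\leq\lambda\leq p'/q'$. Then the points $j\lambda$, $0\leq j<N$, cut the circle into $N-q$ gaps of length $q\lambda-p$, $N-q'$ gaps of length $p'-q'\lambda$, and $q+q'-N$ gaps whose length is the sum of these two.

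Let $S(\lambda,h,N)$ be the measure of the points whose first $N$ positions under the rotation avoid an interval of length $h$. Each gap contributes its excess over $h$. So for $\lambda=\rho+u\in[\rho,p'/q']$, in the notation of Eq.~(\ref{e:Q}),
\begin{equation}\label{e:S}
\begin{split}
S={}&(N-q)(x+qu-h)_++(N-q')(y-q'u-h)_+\\
&+(q+q'-N)\big(x+y+(q-q')u-h\big)_+ .
\end{split}
\end{equation}
Lemma~\ref{l:cut} will show that larger values of $\lambda$ contribute nothing.

Suppose that $\rho$ has bounded partial quotients. Then $qx$ and $q'y$ are bounded below, and $q'x+qy=1$. It follows that $q\asymp q'\asymp N$ and $x\asymp y\asymp1/N$. Since $\varphi$ is positive and continuous,
\begin{equation}\label{e:size}
Q(N)\asymp N^{-2},\qquad Q'(N)=\mathcal O(N^{-3}).
\end{equation}

\subsection{Integrating over the hole size}\label{s:int}
Put $u=\kappa h^2$ in Eq.~(\ref{e:S}), and suppose that $\kappa\leq q'y$. The value $\lambda=p'/q'$ is reached at $h_1=\sqrt{y/(\kappa q')}\geq1/q'$, with $h_1=\infty$ if $\kappa=0$.

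Each of the three brackets has the form $D+\kappa Bh^2-h$ with $D>0$, and so is convex or decreasing in $h$. If $\kappa>0$ it is nonpositive at $h_1$, where no gap exceeds $1/q'$. Within $[0,h_1]$ it is therefore positive precisely up to its first positive root, $h_*=D\,\mathcal C(\kappa BD)$. This also holds if $\kappa=0$. Using $\kappa Bh_*^2=h_*-D$ we find
\begin{equation}\label{e:F}
\int_0^{h_1}(D+\kappa Bh^2-h)_+\,2h\,dh=\frac{h_*^2(3D-h_*)}6=\frac{F(D,B)}3 .
\end{equation}
Adding the three terms gives the exact identity
\begin{equation}\label{e:int}
\int_0^{h_1}S(\rho+\kappa h^2,h,N)\,2h\,dh=\frac{Q(N)}3 .
\end{equation}

From $z=(\mathcal C-1)/\mathcal C^2$ we obtain $\varphi'=\frac32\mathcal C^4$. Thus $\varphi$ is increasing and convex for $z\leq1/4$. As $\mathcal C$ generates the Catalan numbers, the series $\varphi=1+\frac32z+3z^2+7z^3+\cdots$ has positive coefficients.

\subsection{Values at the break points}
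When $N$ reaches $q+q'$, one Farey neighbour is replaced by the mediant. Both one-sided limits of $Q$ at this point equal $q'F(x,q)+qF(y,-q')$. So $Q$ is continuous, and it is linear between these break points.

Let $a_k$ and $A_k/B_k$ be the partial quotients and convergents of $\rho$; see Ref.~\cite{RS} for the standard facts used below. For a given $k$ write
\[ \alpha=\alpha_k=\frac{B_{k-2}}{B_{k-1}}=[0;a_{k-1},\ldots,a_1],\qquad \eta=[0;a_{k+1},a_{k+2},\ldots],\qquad \Delta=a_k+\alpha+\eta . \]
The successive pairs of Farey neighbours have denominators $B_{k-1}$ and $(\alpha+j)B_{k-1}$, where $0\leq j\leq a_k$. The corresponding gaps are $1$ and $a_k-j+\eta$, in units of $1/(\Delta B_{k-1})$. The first neighbour is below $\rho$ when $k$ is odd. Hence at the break point $N=(1+\alpha+j)B_{k-1}$, the value of $N^2Q(N)$ is
\begin{equation}\label{e:V}
\begin{split}
V_{k,j}=\frac{(1+\alpha+j)^2}{\Delta^3}\bigg[&(\alpha+j)\,\varphi\Big(\frac\sigma\Delta\Big)\\
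&+(a_k-j+\eta)^3\,\varphi\Big(-\frac{\sigma(\alpha+j)(a_k-j+\eta)}\Delta\Big)\bigg],
\end{split}
\end{equation}
where $\sigma=(-1)^{k+1}\kappa$. The labels $(k,a_k)$ and $(k+1,0)$ denote the same break point.

\section{Proofs of the theorems}\label{s:proofs}
\subsection{Area preserving maps}
We prove Theorem~\ref{th:map}, starting with part (a). We claim that there are constants $K$ and $\mu<1$ such that, for small $h$ and $N\geq K/h$,
\begin{equation}\label{e:dense}
\text{all gaps of $N$ points of the rotation~(\ref{e:model}) are at most }\mu h .
\end{equation}
For $\kappa=0$ this holds because the gaps are $\mathcal O(1/N)$. For $\kappa>0$ fix $\kappa_1\in(\kappa,\ell(\rho))$. Choose a fraction $a/b>\rho$ so close to $\rho$ that $B(A-B\rho)\geq\kappa_1$ for all fractions in $(\rho,a/b]$. Apply Lemma~\ref{l:cut} to the concave function $\sqrt{(\lambda-\rho)/\kappa_1}$. It shows that the gaps are at most $\sqrt{\kappa/\kappa_1}\,h$ whenever $p'/q'\leq\lambda\leq a/b$. Since $p'/q'-\rho=\mathcal O(N^{-2})$, the claim follows.

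Take a point with $0<I<\delta$ and let $N=\lceil K/h\rceil$. By~(\ref{e:dense}), one of the first $N$ points of its orbit under the rotation lies within $\mu h/2$ of $\theta=0$. By Lemma~\ref{l:shadow}, the true orbit is then within $o(h)$ of this position, at height $I(1+o(1))$. If $\delta$ is small, it is in $H$. Consequently every point that survives $n$ steps has $h<K/n$.

In this range Lemma~\ref{l:shadow} applies to all $n$ steps. The positions of the orbit and the endpoints of the hole differ from those in the rotation model by $o(1/n)$. So at each height the measure of the survivors differs from $S$ by $n\cdot o(1/n)=o(1)$, uniformly. Since $dI=2h\,dh/c^2$,
\[ P(n)=\frac1{c^2}\int_0^{K/n}S(\rho+\kappa h^2,h,n)\,2h\,dh+o(n^{-2}). \]
For small $h$ the integrand vanishes both beyond $K/n$ and beyond $h_1$, as just shown, so the upper limit may be replaced by $h_1$. For large $n$ we have $q'y\geq\kappa$. Eqs.~(\ref{e:int}) and~(\ref{e:size}) now give part (a).

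For part (b), either hypothesis provides fractions $A/B$ with $B\to\infty$ and $B(A-B\rho)\to\kappa\nu_0^2$ for some $\nu_0\in[0,1)$. If the partial quotients are unbounded we may take $\nu_0=0$. Fix an integer $M\geq1$ and a small $\varepsilon>0$. Consider the heights with $h=\nu/B$ and $\nu_0^2\leq\nu^2\leq\nu_0^2+\varepsilon/M$. For these,
\[ B|B\lambda-A|\leq\kappa\varepsilon/M+o(1). \]
By Lemma~\ref{l:shadow}, for $n=MB$ steps the orbit of $\theta$ stays within $(\kappa\varepsilon+o(1))/B$ of the set $\theta+\mathbb Z/B$. The hole has length $(\nu+o(1))/B$. So the surviving $\theta$ have measure at least $1-\nu-2\kappa\varepsilon-o(1)$. This exceeds $(1-\nu_0)/2$ for a suitable $\varepsilon$ independent of $M$. The heights fill an interval of length $\varepsilon/(Mc^2B^2)$, whence
\[ \limsup n^2P(n)\geq\frac{M\varepsilon(1-\nu_0)}{2c^2}. \]
As $M$ is arbitrary, this proves part (b).

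\subsection{Mushrooms}
We prove Theorem~\ref{th:mush}. Eqs.~(\ref{e:free}) and~(\ref{e:hm}) give $\kappa\leq\ell(\rho)$. By Lemma~\ref{l:cut} with $a/b=1/1$,
\begin{equation}\label{e:Sigma}
\Sigma(N):=\int_\rho^1S(\lambda,h(\lambda),N)\,d\lambda=\int_\rho^{p'/q'}S(\lambda,h(\lambda),N)\,d\lambda .
\end{equation}

Under the initial distribution $\theta$ is uniform, and $\lambda$ has density $2\sin^2(\pi\lambda/2)/Z$ on $(\rho,1)$~\cite[Sec.~3.5]{Det}. The chords have length $T_\lambda=2\sin(\pi\lambda/2)\in[T_\rho,2]$. In time $t$ the particle completes at least $\lfloor t/T_\lambda\rfloor-1$ chords after its initial one, and it visits at most $\lfloor t/T_\lambda\rfloor+2$ chords in all. Its survival probability at fixed $\lambda$ lies between the values of $S$ at these two integers. By Lemma~\ref{l:cut}, only a shrinking neighbourhood of $\lambda=\rho$ contributes as $t\to\infty$. Hence for each $\varepsilon>0$ and large $t$,
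\begin{equation}\label{e:flow}
(1-\varepsilon)\,\Sigma\Big(\Big\lceil\frac{(1+\varepsilon)t}{T_\rho}\Big\rceil\Big)\leq\frac{Z\,P(t)}{2(1-r^2)}\leq(1+\varepsilon)\,\Sigma\Big(\Big\lfloor\frac{(1-\varepsilon)t}{T_\rho}\Big\rfloor\Big).
\end{equation}

Suppose the partial quotients are bounded. Put $\kappa_N=\min(\kappa,q'y)$, which tends to $\kappa$. The range of integration in Eq.~(\ref{e:Sigma}) has length $\mathcal O(N^{-2})$, and on it $h(\lambda)=\sqrt{(\lambda-\rho)/\kappa_N}+o(1/N)$. Replacing $h$ by this square root changes $S$ by $o(1)$. We may then apply Eq.~(\ref{e:int}) with $\kappa_N$ in place of $\kappa$. By uniform continuity of $\varphi$,
\[ \Sigma(N)=\tfrac13\kappa\,Q(N)+o(N^{-2}). \]
Together with Eqs.~(\ref{e:size}) and~(\ref{e:flow}), this is the stated formula.

Now suppose the partial quotients are unbounded. The bound $S\geq1-Nh$ shows that $N^2\Sigma(N)$ is bounded below. For $N=B_k$ with $k$ odd, $p'/q'$ is the convergent $A_k/B_k$, so Eq.~(\ref{e:Sigma}) gives $\Sigma(N)\leq N^{-2}$. Finally, Theorem~\ref{th:map}(b) applied to $(\theta,u)\mapsto(\theta+\rho+u,u)$ gives $\limsup N^2\Sigma(N)=\infty$. Eq.~(\ref{e:flow}) transfers these three statements to $P(t)$.

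\subsection{The optimal constant}\label{s:opt}
We prove Theorem~\ref{th:sharp}. Mushrooms with unbounded partial quotients have $\Omega=\infty$. In all other cases $\kappa\leq\ell(\rho)$, and $\Omega$ is the ratio of the upper and lower limits of $N^2Q(N)$. We use the function
\[ \Psi(\gamma)=\frac{4(1+\gamma)^3}{27\gamma^2}, \]
which is increasing for $\gamma\geq2$.

For noble $\rho$ we have $\alpha,\eta\to1/g$, $\Delta\to\sqrt5$ and $\ell(\rho)=1/\sqrt5$. The ratio of consecutive break points tends to $g$, and Eq.~(\ref{e:V}) gives
\[ V_{k,0}=\frac g{5\sqrt5}\Big[\varphi\big(\sigma/\sqrt5\big)+g^4\varphi\big(-\sigma/\sqrt5\big)\Big]+o(1). \]
So the values at the break points alternate between two limits, whose ratio is $v$. Part (a) follows from Lemmas~\ref{l:piece} and~\ref{l:gold}.

If $\rho$ is not noble, then $\liminf\alpha_k\leq\sqrt2-1$. Indeed, $a_k\geq3$ gives $\alpha_{k+1}<1/3$, the pattern $(a_{k-1},a_k)=(1,2)$ gives $\alpha_{k+1}<2/5$, and a tail of $2$s gives $\alpha_k\to\sqrt2-1$. The break points $(k,0)$ and $(k,1)$ have ratio
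\begin{equation}\label{e:G}
G=\frac{2+\alpha_k}{1+\alpha_k},
\end{equation}
whose upper limit is therefore at least $1+1/\sqrt2$. Lemma~\ref{l:piece} gives
\[ \Omega\geq\Psi\Big(\frac{5+3\sqrt2}2\Big)=1.2321\ldots, \]
which is part (b).

For part (c), suppose first that $a_k\geq50$ infinitely often. Then Eq.~(\ref{e:G}) gives $G^2+G>5.9$ infinitely often, so $\Omega\geq\Psi(5.9)>1.39$ for every $\kappa$. Otherwise, for large $N$ the arguments of $\varphi$ in Eq.~(\ref{e:Q}) are $\mathcal O(\kappa)$ with an absolute constant. Then $\Omega$ differs from its value at $\kappa=0$ by a factor $1+\mathcal O(\kappa)$, uniformly in $\rho$, and Lemma~\ref{l:zero} gives the result.

At $\kappa=1/19$ we have $\varphi(\kappa/\sqrt5)=1.0370\ldots$ and $\varphi(-\kappa/\sqrt5)=0.9662\ldots$. Thus $v<1.055$ and $\Omega_g<1.2312$. Comparison with part (b) gives the assertion for $\kappa\leq1/19$. Every mushroom has $\kappa>0$, and hence $\Omega>32/27$. Lemma~\ref{l:exist} provides noble MUPO-free mushrooms with $\kappa\to0$. This completes the proof of Theorem~\ref{th:sharp}.

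To see that noble numbers are not always extremal, take $\kappa=1/3$, with $a_k=2$ for odd $k$ and $a_k=1$ for even $k$. Then $\ell(\rho)=1/\sqrt3>\kappa$. For odd $k$ we have $\alpha,\eta\to\sqrt3-1$, and the limits of $V_{k,0},V_{k,1},V_{k,2}$ are $1.223$, $1.038$ and $1.184$ to three decimals. The limiting ratios of consecutive break points are at most $\sqrt3$, and $\Psi(3+\sqrt3)<1.247$. Lemma~\ref{l:piece} gives $\Omega<1.48$, whereas $\Omega_g(1/3)>1.56$.

\subsection{Log-periodicity}
We prove Theorem~\ref{th:per}. Either condition implies that the partial quotients are bounded. For the second condition, monotonicity of $P$ shows that $t^2P(t)$ is bounded, and Theorem~\ref{th:mush} applies. So we may replace $P$ by $Q$.

If $\rho$ is quadratic, let $L$ be an even period of its partial quotients. Let $\beta$ be the leading eigenvalue of the product of the matrices $\left(\begin{smallmatrix}a_k&1\\1&0\end{smallmatrix}\right)$ over one period. As in Ref.~\cite{Det}, $\beta^{-m}B_{k+mL}$ converges to a positive limit as $m\to\infty$. The values $V_{k+mL,j}$ converge by Eq.~(\ref{e:V}). Since $Q$ is linear between break points, $\beta^{2m}Q(\beta^mN)$ converges.

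Conversely, suppose that $W_m(N)=\beta^{2m}Q(\beta^mN)$ converges to $W(N)$. The ratios of consecutive break points are bounded away from $1$. So $W$ is piecewise linear, with finitely many corners in each compact subset of $(0,\infty)$.

Call a break point upper if the new Farey neighbour lies above $\rho$. By Lemma~\ref{l:jump}, the slope of $W_m$ jumps by an amount bounded below at each rescaled upper break point in $[1,\beta]$. Any limit of such points is therefore a corner of $W$. Hence the logarithms of the upper break points have finitely many limit points modulo $\log\beta$.

For large odd $k$, both $B_{k-2}$ and $B_{k-2}+B_{k-1}$ are upper break points. Their ratio $1+1/\alpha_k$ is bounded. It follows that the sequence $\alpha_k$, $k$ odd, has a finite set $X$ of limit points. These points are irrational, because the partial quotients are bounded.

Let $\mathcal T$ be the second iterate of the Gauss map. It is continuous at the points of $X$, and $\mathcal T\alpha_{k+2}=\alpha_k$. Thus $\mathcal T$ maps $X$ onto $X$, and so permutes it. If $\hat\alpha_k$ is the point of $X$ nearest to $\alpha_k$, then $\mathcal T\hat\alpha_{k+2}=\hat\alpha_k$ for large odd $k$. So $\hat\alpha_k$ is eventually periodic. Its first two partial quotients are $a_{k-1}$ and $a_{k-2}$ for large $k$. Hence $(a_k)$ is eventually periodic, and $\rho$ is quadratic.

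\section{Lemmas and their proofs}\label{s:lemmas}
\begin{lemma}[Approximation by rotations]\label{l:shadow}
Let $(\theta_j,I_j)=f^j(\theta,I)$ and fix $K>0$. As $n\to\infty$, uniformly in $\theta$, in $0<I\leq K/n^2$ and in $0\leq j\leq n$,
\[ I_j=I\big(1+\mathcal O(1/n)\big),\qquad \theta_j=\theta+j(\rho+\bar\tau I)+o(1/n). \]
\end{lemma}

\begin{proof}
As long as $I/2\leq I_j\leq2I$, each step changes $I_j$ by $\mathcal O(I^2)$. Since $nI=\mathcal O(1/n)$, induction gives the first estimate. Eq.~(\ref{e:f}) then gives $\theta_j-\theta-j\rho=\mathcal O(1/n)$. By uniform continuity of $\tau$,
\[ \theta_j=\theta+j\rho+I\sum_{i<j}\tau(\theta+i\rho)+o(nI). \]
The irrational rotation is uniquely ergodic, so the sum is $j\bar\tau+o(n)$, uniformly in $\theta$ and $j\leq n$.
\end{proof}

\begin{lemma}[Range of $\lambda$]\label{l:cut}
Let $h$ be concave on $[\rho,a/b]$, with $h(A/B)\geq1/B$ for every reduced fraction in $(\rho,a/b]$. Let $N\geq b$, and let $p'/q'$ be the upper Farey neighbour of $\rho$ of order $N$. For $p'/q'\leq\lambda\leq a/b$, every gap of $N$ points of the rotation by $\lambda$ is at most $h(\lambda)$.
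\end{lemma}

\begin{proof}
The point $\lambda$ lies between consecutive Farey fractions $A/B<A'/B'$ of order $N$, both in $(\rho,a/b]$, unless the range is a single fraction, when the claim is immediate. By Sec.~\ref{s:gap}, every gap is at most $(B\lambda-A)+(A'-B'\lambda)$. This linear function equals $1/B$ at the left endpoint and $1/B'$ at the right. It is thus at most $h$ at both endpoints, and by concavity also between them.
\end{proof}

\begin{lemma}[Variation on a linear piece]\label{l:piece}
Let $Q$ be positive and linear on $[N_1,GN_1]$, with $G>1$. Let $L$ and $R$ be the values of $N^2Q(N)$ at the left and right endpoints. The minimum of $N^2Q(N)$ on this interval is $\min(L,R)$. Its maximum lies between $\Psi(G^2+G)\min(L,R)$ and $\Psi(G^2+G)\max(L,R)$.
\end{lemma}

\begin{proof}
With $N=\xi N_1$ we have
\begin{equation}\label{e:interp}
N^2Q(N)=L\,\frac{\xi^2(G-\xi)}{G-1}+R\,\frac{\xi^2(\xi-1)}{G^2(G-1)} .
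\end{equation}
This function is log-concave, so its minimum is at an endpoint. The coefficients of $L$ and $R$ are nonnegative, so it remains to find the maximum when $L=R=1$. The function is then $\xi^2(\xi_0-\xi)/(\xi_0-1)$, with $\xi_0=(G^2+G+1)/(G+1)$. Its maximum is at $2\xi_0/3\in(1,G)$ and equals $\Psi(G^2+G)$.
\end{proof}

\begin{lemma}[The noble case]\label{l:gold}
Let $0\leq\kappa\leq1/\sqrt5$ and $G=g$, and let $v$ be as in Theorem~\ref{th:sharp}. Let $M_1(v)$ and $M_2(v)$ be the maxima of Eq.~(\ref{e:interp}) for $(L,R)=(v,1)$ and $(L,R)=(1,v)$ respectively. Then $v\geq1+\kappa$ and
\[ M_2(v)\leq\frac{32+22(v-1)}{27}\leq M_1(v)=\Omega_g(\kappa). \]
Moreover $\Omega_g$ is increasing, and $\Omega_g(0)=32/27$.
\end{lemma}

\begin{proof}
Put $z=\kappa/\sqrt5\leq1/5$. We have $\varphi(1/5)=1.545\ldots$ and $\varphi(-1/5)=0.782\ldots$. As $v$ is an increasing function of $\varphi(z)/\varphi(-z)$, it increases with $\kappa$ and lies in $[1,2]$.

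The convex function $\varphi(z)+g^4\varphi(-z)$ is at most $1+g^4$ at $z=0$ and at $z=1/5$, and hence between them. Also $\varphi(z)-\varphi(-z)\geq3z$, by positivity of the Taylor coefficients. Thus
\[ v-1\geq3z\,\frac{g^4-1}{g^4+1}=\kappa . \]

For $(L,R)=(v,1)$, Eq.~(\ref{e:interp}) is $\xi^2(\xi_0-\xi)(g^2v-1)/g$, with $\xi_0=(g^3v-1)/(g^2v-1)\in(g,2]$. Its maximum is at $2\xi_0/3\in(1,g)$ and equals $\Omega_g(\kappa)$. It increases with $v$, and is $32/27$ at $v=1$. Evaluating at $\xi=4/3$ gives
\[ M_1(v)\geq\frac{32+16(3-g)(v-1)}{27}, \]
and $16(3-g)>22$.

Finally, $M_2$ is convex, being a maximum of linear functions of $v$, and $M_2(1)=32/27$. For $(L,R)=(1,2)$ the linear factor in Eq.~(\ref{e:interp}) vanishes at $(g^3-2)/(g^2-2)>3g/2$. The maximum is therefore at $\xi=g$, and $M_2(2)=2$. Convexity gives the stated bound on $[1,2]$.
\end{proof}

\begin{lemma}[Zero twist]\label{l:zero}
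Let $\kappa=0$, and let $\rho$ be non-noble with bounded partial quotients. If these are eventually all $2$, then $\Omega=64(2-\sqrt2)/27$. Otherwise $\Omega\geq7/5$.
\end{lemma}

\begin{proof}
Here $\varphi=1$, and the slope of $Q$ is $-3xy(x+y)$. The slope increases with $N$, so $Q$ is convex. There are three cases.

\emph{The tail consists of $2$s.} In the limit $\alpha=\eta=\sqrt2-1$, and Eq.~(\ref{e:V}) gives
\[ \Delta^3V_{k,0}=12+12\sqrt2,\qquad \Delta^3V_{k,1}=12+9\sqrt2 . \]
Their ratio is $4-2\sqrt2$. The two kinds of piece have $G=1+1/\sqrt2$ and $G=\sqrt2$. Substitution in Eq.~(\ref{e:interp}) gives $L\xi^2(2-\xi)$ on both. Its maximum is $32L/27$, at $\xi=4/3<G$. So $\Omega=\frac{32}{27}(4-2\sqrt2)$.

\emph{The upper limit $a$ of the $a_k$ is at least $3$.} Take a large $k$ with $a_k=a$, and let $N$ be the break point $(k,a-1)$. Put $s=1/(a-1+\alpha)$ and $w=1+\eta\in(1,2)$. The left logarithmic derivative there is
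\[ \gamma=-\frac{NQ'(N-)}{Q(N)}=\frac{3w(1+w)(1+s)}{1+sw^3}, \]
and hence
\[ \gamma-6=\frac{3(w-1)\,\big[w+2-sw(2w+1)\big]}{1+sw^3}. \]
Thus $\gamma\geq6$ provided $s\leq(w+2)/(w(2w+1))$, and this bound decreases with $w$. If $a\geq4$, then $s<1/3$ while the bound exceeds $2/5$. If $a=3$, then $\alpha>1/4$ and $\eta<4/5$. In that case $s<4/9$ while the bound exceeds $95/207>4/9$.

By convexity, $Q(N')\geq Q(N)(1+\gamma-\gamma N'/N)$ for all $N'$. At $N'=2(1+\gamma)N/(3\gamma)$ this reads $N'^2Q(N')\geq\Psi(\gamma)N^2Q(N)$. So $\Omega\geq\Psi(6)=343/243>7/5$.

\emph{The tail consists of $1$s and $2$s, each occurring infinitely often.} Take a large $k$ with $(a_{k-1},a_k)=(1,2)$. A continued fraction in $(0,1)$ whose first two partial quotients are $1$ or $2$ is less than $3/4$. Hence $\alpha>4/7$ and $m:=2+\eta>2+4/11>2.36$. With $B=B_{k-1}$, Eq.~(\ref{e:Q}) gives
\begin{align*}
\Delta^3B^2Q(B)&=(1-\alpha)m^3+\alpha(m+1)^3,\\
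\Delta^3(2B)^2Q(2B)&=4\big[1+(1-\alpha)(m-1)^3+\alpha m^3\big].
\end{align*}
Five times the second line minus seven times the first is $(1-\alpha)e(m-1)+\alpha e(m)$, where
\[ e(\xi)=20(1+\xi^3)-7(1+\xi)^3 . \]
On $\xi\geq0$ this cubic has its only critical point at $\xi=1.448\ldots$, a minimum with $e>-22$. Also $e(m)>e(2.36)>17$. The combination therefore exceeds $(4\cdot17-3\cdot22)/7>0$, and $\Omega\geq7/5$.
\end{proof}

\begin{lemma}[MUPO-free mushrooms with a given tail]\label{l:exist}
Let $\xi>0$ be irrational with bounded partial quotients. For all large integers $m$, the mushroom with $\rho=1-1/(m+\xi)$ is MUPO-free. Its continued fraction has the same tail as that of $\xi$, and $\kappa\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The last two statements are clear. Choose $c_0>0$ so that $i\xi$ has distance at least $c_0/i$ from the integers for every $i\geq1$. Let $A/B\in(\rho,1)$ and put $i=B-A$. Then $i(m+\xi)<B$, and
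\[ A-B\rho=\frac{B-i(m+\xi)}{m+\xi}\geq\frac{c_0}{i(m+\xi)}>\frac{c_0}B . \]
Once $\kappa\leq c_0$, Eq.~(\ref{e:hm}) gives $h(A/B)>1/B$. Since $h(1)=1$, condition~(\ref{e:free}) holds.
\end{proof}

\begin{lemma}[Jumps in slope]\label{l:jump}
Let $\rho$ have bounded partial quotients, and let $\kappa\leq\ell(\rho)$. There is a $c_1>0$ such that, at every large break point $N=q+q'$ whose mediant lies above $\rho$, the slope of $Q$ increases by at least $c_1N^{-3}$.
\end{lemma}

\begin{proof}
Here $x<y$, and the new upper neighbour has denominator $q+q'$ and gap $y-x$. By Eq.~(\ref{e:Q}) the slope jumps by
\[ J=F(y-x,-q-q')-2F(y,-q')+F(x+y,q-q'). \]
Replacing $\kappa$ by $\min(\kappa,q'y)$ changes $J$ by $o(N^{-3})$, so we may assume $\kappa\leq q'y$. Put $X=x+\kappa qh^2$ and $Y=y-\kappa q'h^2$. Eq.~(\ref{e:F}) applies to the last two terms of $J$. It also applies to the first, since $Y-X-h$ is decreasing and becomes negative before $h_1$. Thus
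\[ J=3\int_0^{h_1}\big(X-|Y-h|\big)_+\,2h\,dh . \]
The function $Y-h$ vanishes at $h_*=y\,\mathcal C(-\kappa q'y)\asymp1/N$, with $h_*\leq h_1$, and its derivative is bounded on $[0,h_*]$. Also $X\geq x\asymp1/N$. So the integrand is at least a constant times $N^{-2}$ on an interval of length of order $1/N$ ending at $h_*$.
\end{proof}

\end{document}
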